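\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\def\ZZ{\mathbb Z}\def\RR{\mathbb R}\def\CC{\mathbb C}\def\QQ{\mathbb Q}
\def\HH{\mathbb H}\def\TT{\mathbb T}\def\GG{\mathbb G}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cC{\mathcal C}\def\cI{\mathcal I}
\def\cL{\mathcal L}\def\cM{\mathcal M}\def\cP{\mathcal P}\def\cV{\mathcal V}
\def\p{\partial}\def\ex{\mathbf e}\def\f{\varphi}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\Res}{Res}

\title{\bf The constant Fourier mode of modular graph functions at arbitrary loop order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The constant Fourier mode of a modular graph function is the sum of a Laurent polynomial and an exponentially decaying part. D'Hoker and Duke computed the Laurent polynomial of the two-loop functions $C_{a_1,a_2,a_3}$ and conjectured a formula for its decomposition into odd zeta values. They also asked whether a combination of modular graph functions can have zero constant mode. We give the Laurent polynomial of $C_{a_1,\dots,a_\ell}$ for every $\ell$, and prove the decomposition formula, with its misprints corrected. We then answer the question for all graphs: an even combination of modular graph functions is determined by its constant mode, so that the only cusp forms are the odd ones. The exponential part alone determines an even combination up to constants and Eisenstein series. The main new ingredient is the algebraic independence of the coefficient sequences of iterated Eisenstein integrals.
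\end{abstract}

\section{Introduction and statement of the main results}

Modular graph functions are the $SL(2,\ZZ)$-invariant functions on the upper half plane $\HH$ which make up the low energy expansion of genus-one closed string integrands \cite{GRV,DGV,DGGV}. They satisfy many algebraic identities, the first of which were discovered by comparing expansions at the cusp. One would like to know these expansions explicitly, and to know how much of the expansion is needed to force an identity.

Write $\tau=\tau_1+i\tau_2$ and $Y=4\pi\tau_2$. Let $\Gamma$ be a finite oriented graph in which no edge joins a vertex to itself. Give each edge $r$ two integers $a_r,b_r\geq1$, with $\sum a_r=\sum b_r=w$. The associated modular graph function of weight $w$ is
\begin{equation}\label{def}
\cC_\Gamma(\tau)=\Big(\frac{\tau_2}{\pi}\Big)^w\sum_{(p_r)}\ \prod_r\frac1{p_r^{a_r}\,\bar p_r^{\,b_r}} ,
\end{equation}
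where the momenta $p_r\in\ZZ+\ZZ\tau$ are non-zero and are conserved at every vertex. Let $\cM$ be the complex span of these functions, for all graphs and weights. We allow disconnected graphs and the empty graph, so $\cM$ is an algebra. A function $F$ is \emph{even} or \emph{odd} if $F(-\bar\tau)=F(\tau)$ or $F(-\bar\tau)=-F(\tau)$. The reflection exchanges $a_r$ with $b_r$. Hence the functions with $a_r=b_r$, which are the modular graph functions of \cite{DD}, are all even.

The graph with two vertices, $\ell$ edges and $a_r=b_r$ gives the function $C_{a_1,\dots,a_\ell}$, of loop order $\ell-1$. For $\ell=2$ this is the Eisenstein series $E_w$. Its constant Fourier mode $\int_0^1 C_{a_1,\dots,a_\ell}\,d\tau_1$ equals a Laurent polynomial $\cL(Y)$, up to exponentially small terms.

The main theorem of D'Hoker and Duke \cite{DD} gives $\cL$ for $\ell=3$. There the coefficient $c_{2-w}$ of $Y^{2-w}$ is expressed through double zeta values. They showed that it is a rational combination of products of two odd zeta values, and conjectured an explicit formula with integer coefficients (Conjecture 1.4 of \cite{DD}), based on a combinatorial identity (Conjecture 6.2). D'Hoker and Kaidi \cite{DK} obtained the Fourier series of all two-loop functions, with a decomposition which is again conditional on this identity. Further results on the constant mode at two loops are in \cite{DGe,DKS,DKT}. At higher loop order, $\cL$ is known for $a_1=\dots=a_\ell=1$ \cite{GRV,DGm,ZZ}, and is given by conical sums for graphs with at most four vertices \cite{Zer}.

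The calculation in \cite{DD} was undertaken as a step towards a question: can a combination of the functions $C$ be a cusp form, in the sense that its constant mode vanishes? Odd functions are cusp forms by symmetry, and non-zero ones exist \cite{DK}. To our knowledge the even case has remained open.

Our results are the following three theorems. The first extends the main theorem of \cite{DD} to every loop order. We write $B_n(v)$ for the Bernoulli polynomials, and $B_n=B_n(0)$.

\begin{thm}\label{t1}
For $\ell\geq2$ and $a_1,\dots,a_\ell\geq 1$, the Laurent polynomial of $C_{a_1,\dots,a_\ell}$ is
\begin{align}\label{L}
\cL&=(-1)^\ell(-Y)^w\int_0^1\prod_{r=1}^\ell\frac{B_{2a_r}(v)}{(2a_r)!}\,dv\\
&\quad+2\sum_{S,\,j}\frac{|j|!}{j_1!\cdots j_\ell!}\prod_{r\in S}\binom{2a_r-2-j_r}{a_r-1}
\prod_{r\notin S}\frac{(-1)^{a_r+1}B_{2a_r-j_r}}{(2a_r-j_r)!}\ \omega_{S,j}\,Y^{d-w}.\nonumber
\end{align}
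Here $S\subset\{1,\dots,\ell\}$ has at least two elements, $0\le j_r<a_r$ for $r\in S$, and $0\le j_r\le 2a_r$ for $r\notin S$. Further, $|j|=\sum j_r$, $d=|S|-1+\sum_{r\notin S}(2a_r-j_r)$, and
\begin{equation}
\omega_{S,j}=\sum_{\substack{n\in(\ZZ\setminus0)^S\\ \sum n_r=0}}\Big(\frac12\sum_{r\in S}|n_r|\Big)^{-|j|-1}\prod_{r\in S}|n_r|^{1+j_r-2a_r}.
\end{equation}
The number $\omega_{S,j}$ is an integer combination of multiple zeta values of weight $2w-d$ and depth at most $|S|-1$. In particular the coefficient of $Y^{d-w}$ has depth at most $\min(d,\ell-1)$, and depth $\ell-1$ can be needed only for $d=\ell-1$.
\end{thm}

For the second theorem let $\ell=3$. Define $\epsilon_n$ by $2/(e^x+1)=\sum\epsilon_nx^n/n!$, so that $\epsilon_n$ is the value at $0$ of the $n$th Euler polynomial. Define the integers
\begin{align}
\Lambda_k&=(-1)^{a_2}\!\!\!\sum_{\substack{0\le i<a_1,\ 0\le j<a_3\\ i-j=2k+2-w}}\!\!\!
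\binom{a_1+a_2-i-2}{a_2-1}\binom{a_3+a_2-j-2}{a_2-1}\binom{2k}{i}\binom{2w-2k-4}{j},\nonumber\\
z_j&=\sum_{\substack{0\le i,i'<a_1\\ i+i'=j}}\binom{a_1+a_2-i-2}{a_2-1}\binom{a_1+a_2-i'-2}{a_2-1}\binom ji\binom{2w-4-j}{w-2-i}.
\end{align}
We write $\sum_{\rm perm}$ for the sum over the six permutations of $a_1,a_2,a_3$, and we set $\tilde z_j=z_j(a_1,a_2,a_3)+z_j(a_1,a_3,a_2)$.

\begin{thm}[Decomposition formula]\label{t2}
Let $c_{2-w}$ be the coefficient of $Y^{2-w}$ in the Laurent polynomial of $C_{a_1,a_2,a_3}$.
\begin{description}
\item[(a)] We have
\begin{equation}\label{dec1}
c_{2-w}=2\sum_{k=1}^{w-3}\Big(\sum_{\rm perm}\Lambda_k\Big)\,\zeta(2k+1)\,\zeta(2w-2k-3).
\end{equation}
\item[(b)] For every odd $j$ with $0<j<2w-4$,
\begin{equation}\label{euler}
\sum_{n=0}^{2w-4-j}\epsilon_n\binom{2w-4-j}{n}\tilde z_{j+n}=0 .
\end{equation}
\item[(c)] We have $c_{2-w}=\sum_{k=1}^{w-3}\gamma_k\,\zeta(2k+1)\zeta(2w-2k-3)$, where
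\begin{equation}\label{gam}
\gamma_k=\sum_{\rm perm}\bigg(2z_{2k}-z_0-\sum_{\alpha=1}^{a_1-1}z_{2\alpha}\sum_{n=0}^{2\alpha-1}\epsilon_n\binom{2k}{2\alpha-n}\binom{2w-2\alpha+n-4}{n}\bigg),
\end{equation}
and the $\gamma_k$ are integers.
\end{description}
\end{thm}

Parts (b) and (c) are Conjectures 6.2 and 1.4 of \cite{DD}, where $z_{2\alpha}(a_1,a_3,a_2)$ is called $Z_\alpha(a_1,a_2,a_3)$.\footnote{As printed in the April 2018 version of \cite{DD}, the decomposition has an overall factor $\frac12$, a plus sign before the sum over $\alpha$, and a term $k=w-2$ which would contain $\zeta(1)$. These are misprints: for $C_{2,1,1}$ the printed formula gives $\gamma_1=-36$, whereas $c_{-2}=-4\zeta(3)^2$. The derivation in Section 6 of \cite{DD} leads to (\ref{gam}).} Part (a) is a shorter formula. For instance, it gives $c_{-4}=-68\,\zeta(5)^2$ for $C_{3,2,1}$ and $c_{-4}=240\,\zeta(5)^2$ for $C_{2,2,2}$, in agreement with the values listed in \cite{DD}.

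The third theorem treats arbitrary graphs and settles the question about cusp forms.

\begin{thm}\label{t3}
Let $F\in\cM$, and let $F^{(0)}=\int_0^1F\,d\tau_1$ be its constant Fourier mode.
\begin{description}
\item[(a)] There are Laurent polynomials $\cL,\cL_1,\cL_2,\dots$, of bounded degrees, such that
\begin{equation}
F^{(0)}=\cL(Y)+\sum_{n=1}^\infty\cL_n(Y)\,e^{-nY}.
\end{equation}
\item[(b)] If $F$ is even and $\cL_n=0$ for all sufficiently large $n$, then $F$ is a linear combination of $1$ and Eisenstein series $E_s$ with integer $s\ge2$.
\item[(c)] $F^{(0)}=0$ if and only if $F$ is odd.
\end{description}
\end{thm}

Thus a polynomial identity between even modular graph functions holds if and only if its two sides have the same constant mode. No fixed finite part of the constant mode has this property. Indeed, the Laurent polynomials of $E_2$ and $E_3$ satisfy a non-trivial polynomial relation $\Pi=0$, so that $\Pi(E_2,E_3)$ decays exponentially. This function is not zero, because the Jacobian of $(E_2,E_3)$ has a non-zero leading term proportional to $Y^2e^{-Y/2}\sin 2\pi\tau_1$. Its powers have $\cL=\cL_1=\dots=\cL_N=0$ with $N$ as large as we please. For bounded weight finitely many $\cL_n$ do suffice, since the space of functions is finite-dimensional, but we obtain no explicit bound on their number.

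The content of Theorem \ref{t3} lies in (b) and (c); expansions as in (a) go back to \cite{Zer}. The proof uses the relation between modular graph functions and iterated Eisenstein integrals, which was developed in \cite{Br,GKS,CD} and announced for all graphs by Panzer \cite{Pan}. Section \ref{s5} proves the weak form that we need. The new steps are in Sections \ref{s6} and \ref{s7}. The one deep result used without proof is the theorem of Green, Tao and Ziegler on linear equations in primes.

\section{Modular graph functions as integrals}\label{s2}

It will be useful to replace $-\bar\tau$ by an independent variable $\tau'\in\HH$. With $\ex(x)=e^{2\pi ix}$ we put
\[
Y=-2\pi i(\tau+\tau'),\qquad q=\ex(\tau),\qquad q'=\ex(\tau'),\qquad D=\frac1{2\pi i}\,\p_\tau .
\]
Then $qq'=e^{-Y}$ and $DY=-1$. A point $(x,v)$ of the torus $\TT=(\RR/\ZZ)^2$ is also denoted by $z=x+v\tau$, and $\delta$ is its distance from the origin of $\TT$. Derivatives in $\tau$ are taken at fixed $x,v,\tau'$. For $a\ge1$ and $b\ge0$, define a distribution $G_{a,b}$ and an operator $\p$ on $\TT$ by
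\begin{equation}\label{G}
G_{a,b}=\sum_{(m,n)\ne(0,0)}\frac{\ex(mv-nx)}{(m+n\tau)^a(m-n\tau')^b},\qquad \p=\frac{\p_v+\tau'\p_x}{2\pi i}.
\end{equation}
Comparison of Fourier coefficients gives
\begin{equation}\label{der}
\begin{gathered}
\p G_{a,b+1}=G_{a,b},\qquad D(Y^aG_{a,b})=-aY^{a-1}\p G_{a+1,b},\\
\p_xG_{a+1,0}=4\pi^2Y^{-1}(\p G_{a+1,0}-G_{a,0}).
\end{gathered}
\end{equation}
We shall need the classical expansion of these series in polylogarithms (compare \cite{Zag,DGGV}).

\begin{lem}\label{l21}
For $0<v<1$,
\begin{align}\label{modes}
\frac{G_{a,b}}{(2\pi i)^{a+b}}=-\frac{B_{a+b}(v)}{(a+b)!}
+\sum_{t\in v+\ZZ}\sgn(t)\bigg[&\sum_{n:\,nt<0}\ex\big(-n(x+t\tau)\big)\Res_{\alpha=0}\frac{e^{\alpha t}}{\alpha^a(\alpha+nY)^b}\nonumber\\
+&\sum_{n:\,nt>0}\ex\big(-n(x-t\tau')\big)\Res_{\alpha=0}\frac{e^{\alpha t}}{\alpha^b(\alpha-nY)^a}\bigg].
\end{align}
The function $G_{a,b}$ is smooth away from the origin. Locally uniformly in $\tau,\tau'$ we have
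\begin{equation}\label{bounds}
G_{1,0}=O(\delta^{-1}),\qquad G_{a,b}=O(|\log\delta|)\quad\text{for }a+b\ge2 ,
\end{equation}
and for $a+b\geq2$ the first derivatives in $x,v$ are $O(\delta^{-1})$. The bounds (\ref{bounds}) hold uniformly in $0<\rho<1$ if a factor $\rho^{|n|}$ is inserted in (\ref{modes}).
\end{lem}

\begin{proof}
The terms of (\ref{G}) with $n=0$ give the Bernoulli polynomial. For $n\ne0$, apply Poisson summation in $m$ and evaluate the Fourier integral by the residue at $m=-n\tau$ or $m=n\tau'$. This gives (\ref{modes}). Smoothness follows from elliptic regularity, since the elliptic operator with symbol $(m+n\tau)^a(m-n\tau')^b$ maps $G_{a,b}$ to the Dirac mass minus $1$.

Summation over $n$ produces terms $t^j\Li_{i}(\xi)$ with $i,j\ge0$ and $i+j=a+b-1$. Here $|\xi|<1$, and $\xi$ is $\ex(\pm(x+t\tau))$ or $\ex(\pm(x-t\tau'))$. These terms decay exponentially in $|t|$. Near the origin only those with small $t$ are singular, and for them $|1-\xi|\asymp\delta$ and $|t|\le\delta$. This gives the bounds. The factor $\rho^{|n|}$ replaces $\xi$ by $\rho\xi$, and $|1-\rho\xi|\ge\frac12|1-\xi|$.
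\end{proof}

Place the vertices of $\Gamma$ at points of $\TT$, and let $z_r$ be the difference of the endpoints of the edge $r$. Integrating over all vertices, we set
\begin{equation}\label{X}
X(\tau,\tau')=\int\prod_rG_{a_r,b_r}(z_r).
\end{equation}
The integrations impose momentum conservation, so that $\cC_\Gamma(\tau)=(\tau_2/\pi)^wX(\tau,-\bar\tau)$, as in \cite[Proposition 2.1]{DD}. In this way every $F\in\cM$ extends to a holomorphic function on $\HH\times\HH$. The extension is unique, and it is symmetric in $\tau,\tau'$ exactly when $F$ is even.

\section{The Laurent polynomial}\label{s3}

In this section we prove Theorem \ref{t1}, following the method used in \cite{GRV} for $a_r=1$.

\subsection{Expansion at the cusp}

Set $\tau'=-\bar\tau$ and $G_a=(\tau_2/\pi)^aG_{a,a}$. Since $G_a$ is even in $z$, the function $C_{a_1,\dots,a_\ell}$ is twice the integral of $\prod G_{a_r}$ over the region $0<v\le\frac12$. In this region the terms of (\ref{modes}) with $t\ne v$ have $|t|\geq\frac12$. Hence, uniformly in $x$ and $v$,
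\begin{equation}
G_a=Q_a(Yv)+Y^{1-a}K_a(x+v\tau_1,Yv)+O(e^{-Y/5}),
\end{equation}
where
\begin{align}
Q_a(t)&=-\frac{(-Y)^a}{(2a)!}B_{2a}\Big(\frac tY\Big)=(-1)^{a+1}\sum_{j=0}^{2a}\frac{B_{2a-j}}{(2a-j)!}\,Y^{a-j}\,\frac{t^j}{j!},\nonumber\\
K_a(\theta,t)&=\sum_{n\ne0}\ex(-n\theta)\,e^{-|n|t/2}P_a(|n|,t),\qquad
P_a(n,t)=\sum_{j=0}^{a-1}\binom{2a-2-j}{a-1}\frac{t^j}{j!\,n^{2a-1-j}}.\label{P}
\end{align}
The function $K_a$ does not depend on $\tau$. It has at worst a logarithmic singularity, and decays exponentially in $t$.

Expand the product, and let $S$ be the set of factors in which $K_{a_r}$ is chosen. The term $S=\emptyset$ is the first line of (\ref{L}). In the other terms we extend the integral over $t=Yv$ to infinity, with an exponentially small error. The integral over $x$ imposes $\sum_{r\in S}n_r=0$, which excludes $|S|=1$. With $N=\frac12\sum|n_r|$, the contribution of $S$ is
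\begin{equation}\label{LS}
\frac2Y\sum_{\substack{n\in(\ZZ\setminus 0)^S\\ \sum n_r=0}}\int_0^\infty e^{-Nt}\prod_{r\notin S}Q_{a_r}(t)\prod_{r\in S}Y^{1-a_r}P_{a_r}(|n_r|,t)\,dt .
\end{equation}
Integration term by term gives the second line of (\ref{L}). This is justified by the convergence of the positive series $\omega_{S,j}$, which we now evaluate.

\subsection{Reduction to multiple zeta values}

Split $S$ into non-empty parts $S_\pm$ according to the sign of $n_r$. Each splitting contributes $\sum_{N\geq1}N^{-|j|-1}A_+(N)A_-(N)$ to $\omega_{S,j}$, where $A_\pm(N)$ is the coefficient of $\xi^N$ in $\prod_{r\in S_\pm}\Li_{2a_r-1-j_r}(\xi)$. By the shuffle product of polylogarithms, $A_\pm(N)$ is a finite sum of nested sums
\[
\sum_{N=N_1>N_2>\dots>N_h>0}N_1^{-m_1}\cdots N_h^{-m_h},\qquad h=|S_\pm|,\quad m_i\geq1,\quad\sum m_i=\sum_{r\in S_\pm}(2a_r-1-j_r).
\]
The two nested sums share their largest variable, so together they have $|S|-1$ variables. Decomposing according to the relative order of these variables, with equalities allowed, gives multiple zeta values of depth at most $|S|-1$. Their weight is $|j|+1+\sum_{r\in S}(2a_r-1-j_r)=2w-d$. They converge, because the exponent of $N$ is at least $3$. Theorem \ref{t1} is proved.

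\section{The decomposition formula}\label{s4}

We first write $c_{2-w}$ as an integral over three points on a line. The products of odd zeta values will then appear without any use of double zeta values.

\subsection{An integral representation}

For real $\xi_1,\xi_2,\xi_3$ put
\begin{equation}
f(s)=\prod_{r=1}^3\frac{(s-\xi_r)^{a_r-1}}{(a_r-1)!},\qquad I_{ij}=\int_{\xi_i}^{\xi_j}f(s)\,ds,\qquad \beta_{ij}=\frac1{e^{|\xi_i-\xi_j|}-1}.
\end{equation}
Each $I_{ij}$ is a homogeneous polynomial of degree $w-2$ in the differences of the $\xi_r$, and is divisible by $\xi_i-\xi_j$.

\begin{lem}\label{l41}
With the integral taken over $(\xi_2-\xi_1,\xi_3-\xi_2)\in\RR^2$,
\begin{equation}\label{int}
c_{2-w}=\int\big(I_{12}I_{13}\,\beta_{12}\beta_{13}+I_{21}I_{23}\,\beta_{21}\beta_{23}+I_{31}I_{32}\,\beta_{31}\beta_{32}\big).
\end{equation}
\end{lem}

\begin{proof}
In (\ref{L}), the value $d=2$ arises from $|S|=3$, and from $|S|=2$ with $j_r=2a_r-1$ for the omitted index. Define $P_a(0,t)=\frac12(-1)^at^{2a-1}/(2a-1)!$. Since $B_1=-\frac12$, formula (\ref{LS}) gives
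\begin{equation}\label{c}
c_{2-w}=2\sum_{\substack{n\in\ZZ^3\setminus0\\ n_1+n_2+n_3=0}}\int_0^\infty\prod_{r=1}^3e^{-|n_r|t/2}P_{a_r}(|n_r|,t)\,dt .
\end{equation}
Let $s<s'$ and $t=s'-s$, and put
\[
\phi(\xi)=\frac{\big((s-\xi)(s'-\xi)\big)^{a-1}}{(a-1)!^2}\,e^{-n(\xi-(s+s')/2)} .
\]
The binomial theorem and Euler's integrals show that $e^{-|n|t/2}P_a(|n|,t)$ equals
\[
\int_{s'}^\infty\phi\quad(n>0),\qquad\int_{-\infty}^s\phi\quad(n<0),\qquad-\frac12\int_s^{s'}\phi\quad(n=0).
\]
Substitution in (\ref{c}) gives integrals of $f(s)f(s')e^{-\sum n_r\xi_r}$ over $(\xi_1,\xi_2,\xi_3,s,s')$ modulo translations. For a given sign pattern of $n$ the integrand has constant sign, so we may sum over $n$ and integrate over $s,s'$ first.

Consider the ordering $\xi_1<\xi_2<\xi_3$. It requires $n_1<0<n_3$, and so $\xi_1<s<s'<\xi_3$. The cases $n_2>0$, $n_2<0$ and $n_2=0$ correspond to $s'<\xi_2$, $\xi_2<s$ and $s<\xi_2<s'$. With the factor $2$ of (\ref{c}), they contribute the three terms of
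\[
I_{12}^2\,\beta_{12}\beta_{13}+I_{23}^2\,\beta_{13}\beta_{23}-I_{12}I_{23}\,\beta_{13}.
\]
For this ordering $\beta_{13}=\beta_{12}\beta_{23}-\beta_{12}\beta_{13}-\beta_{13}\beta_{23}$. Insert this in the last term, and use $I_{13}=I_{12}+I_{23}$. The result is the integrand of (\ref{int}). That integrand is symmetric in the three labels, so the six orderings add up to (\ref{int}).
\end{proof}

\subsection{Proof of Theorem \ref{t2}}

Let $\Pi$ be a homogeneous polynomial of degree $2w-4$ in the differences of the $\xi$'s. Given $r$, express $\Pi$ in the two variables $x,y$ of the form $\xi_i-\xi_r$ with $i\ne r$, and put
\[
[\Pi]_r=\sum_{k=1}^{w-3}\big(\p_x^{2k}\p_y^{2w-2k-4}\Pi\big)\,\zeta(2k+1)\,\zeta(2w-2k-3).
\]
This does not depend on the order or the signs of $x$ and $y$. For $i\ge1$, the integral $\int_\RR x^i(e^{|x|}-1)^{-1}dx$ equals $2\,i!\,\zeta(i+1)$ if $i$ is even, and $0$ if $i$ is odd. Lemma \ref{l41} therefore gives
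\begin{equation}\label{br}
c_{2-w}=2\sum_{\rm perm}[I_{21}I_{23}]_2 .
\end{equation}
With $x=\xi_2-\xi_1$ and $y=\xi_3-\xi_2$, the beta integral gives
\begin{equation}\label{I23}
I_{23}=(-1)^{a_3-1}\sum_{i=0}^{a_1-1}\binom{a_1+a_2-i-2}{a_2-1}\frac{x^i\,y^{w-2-i}}{i!\,(w-2-i)!}.
\end{equation}
One obtains $I_{21}$ by exchanging $a_1,a_3$ and replacing $(x,y)$ by $(-y,-x)$. Multiplying the two expansions, we find $\p_x^{2k}\p_y^{2w-2k-4}(I_{21}I_{23})=\Lambda_k$. This proves (a).

For (b), the square of (\ref{I23}) is
\[
I_{23}^2=U(x,y)=\sum_jz_j\,\frac{x^j\,y^{2w-4-j}}{j!\,(2w-4-j)!}.
\]
Exchanging the labels $2$ and $3$ preserves $I_{23}^2$ and replaces $(x,y)$ by $(x+y,-y)$. As the degree is even, the polynomial $V(x)=U(x,1)+(a_2\leftrightarrow a_3)$ satisfies $V(-1-x)=V(x)$. Now $W=\sum_n\epsilon_nV^{(n)}/n!$ is the unique polynomial with $W(x+1)+W(x)=2V(x)$. By the symmetry of $V$, the polynomial $W(-x)$ solves the same equation, so $W$ is even. For odd $j$, the equation $(2w-4-j)!\,W^{(j)}(0)=0$ is (\ref{euler}).

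For (c), insert $2I_{21}I_{23}=I_{21}^2+I_{23}^2-I_{13}^2$ in (\ref{br}) and relabel. This gives
\[
c_{2-w}=\sum_{\rm perm}\big(2[I_{23}^2]_2-[I_{23}^2]_1\big).
\]
In the variables $x=\xi_2-\xi_1$ and $y=\xi_3-\xi_1$ we have $I_{23}^2=U(x,y-x)$. Hence the decomposition in (c) holds with the integers
\begin{equation}\label{gint}
\gamma_k=\sum_{\rm perm}\bigg(2z_{2k}-\sum_{j\geq0}(-1)^j\binom{2k}jz_j\bigg).
\end{equation}
The even values of $j$ give the term $-z_0$ and the terms $n=0$ of (\ref{gam}). For odd $j$ we use (\ref{euler}). Since $\epsilon_0=1$ and $\epsilon_n=0$ for even $n>0$, it reads $\tilde z_j=-\sum_{n\text{ odd}}\epsilon_n\binom{2w-4-j}n\tilde z_{j+n}$. Substituting this in (\ref{gint}) and setting $j+n=2\alpha$ gives the terms of (\ref{gam}) with odd $n$. Thus (\ref{gint}) equals (\ref{gam}), and Theorem \ref{t2} is proved.

\section{Differential equations and iterated integrals}\label{s5}

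We return to arbitrary graphs and independent variables $\tau,\tau'$. For even $k\ge2$ let $g_k=\sum_{n\ge1}\sigma_{k-1}(n)q^n$, where $\sigma_{k-1}$ is the divisor sum. A \emph{word} $\mu$ is a finite sequence of pairs $(k,s)$ with $k\geq 2$ even and $s\ge1$. Define power series $f_\mu=\sum_{n\geq0} f_\mu(n)q^n$ and sequences $u_{k,\mu}(n)$ recursively by
\begin{equation}\label{fmu}
f_\emptyset=1,\qquad g_kf_\mu=\sum_{n\ge1}u_{k,\mu}(n)\,q^n,\qquad f_{(k,s)\mu}=\sum_{n\ge1}\frac{u_{k,\mu}(n)}{n^s}\,q^n .
\end{equation}
The $f_\mu$ are iterated Eisenstein integrals, and they converge for $|q|<1$. Let $\cI$ be their complex span. Our aim in this section is to expand the integrals (\ref{X}) in the $f_\mu$.

\subsection{Admissible integrals}

We now allow $a_r\ge1$ and $b_r\ge0$ in (\ref{X}), with no relation between $|a|=\sum a_r$ and $|b|=\sum b_r$. We call $|b|$ the \emph{level}. Let $H$ be the subgraph consisting of all vertices and of the edges with $b_r=0$. The integral is \emph{admissible} if $H$ is a forest. Two auxiliary types will also occur.
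\begin{description}
\item[Type I.] $H$ is a forest, and one factor $G_{c,0}$ with $c\ge2$ is replaced by $\p G_{c,0}$.
\item[Type II.] $H$ has exactly one cycle, and this cycle contains a marked edge with $a_r\ge2$.
\end{description}
In all three cases, the factors which are not logarithmically bounded are $O(\delta^{-1})$ and lie on a forest. The differences $z_r$ along a forest are independent variables, so the product of these factors is in $L^{3/2}$. The product of the other factors is in $L^3$. Hence the integrals converge absolutely, with locally uniform majorants. They are holomorphic in $\tau,\tau'$ and may be differentiated in $\tau$ under the integral sign.

For $\gamma\in SL(2,\ZZ)$ with lower row $(c,d)$, put $\gamma'\tau'=-\gamma(-\tau')$. A change of basis of the lattice in (\ref{G}) gives, for admissible $X$,
\begin{equation}\label{mod}
X(\gamma\tau,\gamma'\tau')=(c\tau+d)^{|a|}(d-c\tau')^{|b|}X(\tau,\tau').
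\end{equation}

\subsection{The differential equation}

Let $\cA_L$ be the $\CC[Y^{\pm1}]$-span of the admissible integrals of level at most $L$, with $\cA_{-1}=0$. Put $\cB_L=\cA_L+\sum_kg_k\cA_L$. The next lemma is a form of holomorphic subgraph reduction \cite{DG,GK}. We use the Fay identity as in \cite{Ger,CD}; the marked edge serves to keep every integral absolutely convergent.

\begin{lem}\label{l51}
If $X$ is admissible of level $L$, then $D(Y^{|a|}X)\in\cB_{L-1}$.
\end{lem}

\begin{proof}
Put $\f_0=1$ and $\f_a=-G_{a,0}$, so that $\f_a(-z)=(-1)^a\f_a(z)$. In terms of the odd Jacobi theta function $\vartheta$, Kronecker's formula and the Fay identity (see \cite{BL,Ger}) read
\begin{gather*}
\Omega(z,\eta):=\sum_{a\ge0}\f_a(z)\,\eta^{a-1}=\ex(v\eta)\,\frac{\vartheta'(0)\,\vartheta(z+\eta)}{\vartheta(z)\,\vartheta(\eta)},\\
\Omega(z_1,\eta_1)\Omega(z_2,\eta_2)=\Omega(z_1-z_2,\eta_1)\Omega(z_2,\eta_1+\eta_2)+\Omega(z_2-z_1,\eta_2)\Omega(z_1,\eta_1+\eta_2).
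\end{gather*}
Letting $z_1-z_2$ tend to zero through real values gives
\[
\Omega(z,\eta_1)\Omega(z,\eta_2)=\Big(\frac{\vartheta'}{\vartheta}(\eta_1)+\frac{\vartheta'}{\vartheta}(\eta_2)-\p_x\Big)\Omega(z,\eta_1+\eta_2).
\]
Here $\vartheta'/\vartheta(\eta)=\eta^{-1}-\sum_k\GG_k\eta^{k-1}$, summed over even $k\geq2$, with $\GG_k=2\zeta(k)+2(2\pi i)^kg_k/(k-1)!$. Taking coefficients, we obtain two rules for $a,a'\geq1$, in which the linear combinations have constant coefficients.
\begin{description}
\item[(F1)] $\f_a(z_1)\f_{a'}(z_2)$ is a combination of products $\f_i(z_1-z_2)\f_j(z_1)$ and $\f_i(z_1-z_2)\f_j(z_2)$, with $i,j\geq0$.
\item[(F2)] $\f_a(z)\f_{a'}(z)$ is a combination of $\f_{a+a'}$, of $\GG_k\f_{a+a'-k}$ with $k\le a+a'$, and of $\p_x\f_{a+a'-1}$.
\end{description}

We show by induction on $L$ that, at level $L$, the integrals of type I lie in $\cB_{L-1}$ and those of type II lie in $\cB_L$.

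\emph{Type I.} Let $r$ be the edge carrying the derivative. Let $U$ be the set of vertices joined in $H\setminus r$ to one chosen endpoint of $r$. Translate all vertices of $U$ simultaneously, and integrate by parts in the translation variable. Only the edges between $U$ and its complement depend on this variable, and $r$ is the only one of them in $H$. Their factors $G$ are all logarithmically bounded, so small circles around the singularities give no boundary terms. The derivative thus moves to the other edges $r'$ between $U$ and its complement, where it lowers $b_{r'}$ by one. If there is no such edge, as is the case for $L=0$, the integral is zero. If $r'$ enters $H$ and creates a cycle, this cycle passes through $r$, which we mark. So each term has level $L-1$, and is admissible or of type II.

\emph{Type II.} If the cycle has length at least three, apply (F1) to two adjacent unmarked edges of the cycle. This replaces a path $i$--$j$--$k$ by an edge $ik$ together with one of the edges $ij$, $jk$. Edges carrying $\f_0$ are deleted. Each term is admissible, or of type II with a shorter cycle. If the cycle has length two, apply (F2). The marked edge ensures $a+a'-1\ge2$, so the last equation of (\ref{der}) applies to $\p_x\f_{a+a'-1}$. We obtain an element of $\cB_L$, plus a multiple of $Y^{-1}$ times an integral of type I and level $L$. This completes the induction.

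Finally, by (\ref{der}), $D(Y^{|a|}X)$ is $Y^{|a|-1}$ times a combination of integrals in which one factor $G_{a_r,b_r}$ is replaced by $\p G_{a_r+1,b_r}$. If $b_r=0$, such an integral is of type I and level $L$. If $b_r\ge1$, it has level $L-1$, and is admissible or of type II with marked edge $r$. In every case it lies in $\cB_{L-1}$.
\end{proof}

\subsection{Solving the differential equation}

Let $\cP$ be the space of holomorphic functions on $\HH$ of period $1$. A relation $\sum\tau^jh_j=0$ with $h_j\in\cP$ forces all $h_j$ to vanish, as one sees on replacing $\tau$ by $\tau+n$. Hence finite expansions in powers of $Y$ with periodic coefficients are unique. For the same reason, linearly independent elements of $\cP$ remain independent over $\CC(\tau)$. Tensor products below are algebraic and over $\CC$; the two factors are functions of $\tau$ and of $\tau'$.

\begin{prop}\label{p52}
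Every admissible integral lies in $(\cI\otimes\cP)[Y^{\pm1}]$.
\end{prop}

\begin{proof}
We first show that $X$ is a Laurent polynomial in $Y$ with periodic coefficients. Insert (\ref{modes}) for each edge, with factors $\rho^{|n_r|}$ where $0<\rho<1$. The series now converge absolutely and uniformly, and can be integrated term by term. We set $n_r=0$ for the Bernoulli term.

The integrals over the coordinates $x$ vanish unless the $n_r$ are conserved at each vertex. In that case $\sum n_rv_r=0$, where $v_r$ is the difference of the coordinates $v\in(0,1)$ of the endpoints of $r$. Divide the remaining domain into simplices, according to the order of these coordinates. On each simplex the signs in (\ref{modes}) are constant. Because $\sum n_rv_r=0$, each term has the form $q^iq'^{\,j}e^{-Y\lambda(v)}R(v,Y^{-1})$. Here $i,j\in\ZZ$, the linear form $\lambda$ has integer coefficients, and $R$ is a polynomial of bounded degree. Successive integration over the simplex gives a polynomial in $Y^{-1}$ with coefficients in $\CC[q^{\pm1},q'^{\pm1}]$. Its degree is bounded by an integer $J$ which depends only on the decorated graph.

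Hence $Y^J$ times each term is annihilated by the $(J+1)$st power of the difference operator $h(\tau)\mapsto h(\tau+1)-h(\tau)$. This property passes to the sum of the series. By Lemma \ref{l21} and dominated convergence, it also passes to the limit $\rho\to1$. A holomorphic function with this property is a polynomial in $\tau$ with periodic holomorphic coefficients. Therefore $Y^{|a|}X$ is a finite sum $\sum_jY^jX_j$, with $X_j$ holomorphic and periodic in $\tau$. Since $X(\tau+1,\tau'-1)=X(\tau,\tau')$, the $X_j$ are periodic in $\tau'$ as well.

We now use induction on the level. By Lemma \ref{l51},
\[
DX_j-(j+1)X_{j+1}\in\Big(\cI+\sum_kg_k\cI\Big)\otimes\cP .
\]
If $X_{j+1}\in\cI\otimes\cP$, then $DX_j$ lies in the space on the right. It has no term $q^0$, being the derivative of a periodic function. By (\ref{fmu}), every element of $\cI+\sum g_k\cI$ without constant term lies in $D\cI$. Hence $X_j\in\cI\otimes\cP$. Descending induction on $j$ finishes the proof.
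\end{proof}

\section{Algebraic independence of divisor sums}\label{s6}

The $f_\mu$ are known to be linearly independent \cite{LMS}. The constant mode involves products of their coefficients, so we need a stronger statement.

\begin{prop}\label{p61}
Let $\Phi$ be a complex polynomial in $n$ and finitely many variables $u_{k,\mu}$. If $\Phi(n,u_{k,\mu}(n))=0$ for all sufficiently large $n$, then $\Phi=0$.
\end{prop}

The idea is to reduce modulo a prime $p$ comparable in size to $n$. Then $u_{k,\mu}(n)$, suitably rescaled, becomes a fixed linear form in finitely many ordinary divisor sums, and these can be varied independently.

\subsection{Divisor sums modulo a large prime}

We use the following case of the theorem on linear equations in primes \cite{GT}, which is unconditional by \cite{GT2,GTZ}.

\begin{thm}[Green--Tao--Ziegler]\label{gtz}
Let $\psi_1,\dots,\psi_t:\ZZ^2\to\ZZ$ be affine forms whose linear parts are non-zero, have non-negative coefficients, and are pairwise non-proportional. Suppose that for each prime there is a point of $\ZZ^2$ at which no $\psi_i$ is divisible by that prime. Then, for large $N$, all the $\psi_i$ are prime at $\gg N^2/(\log N)^t$ integer points of $[N,2N]\times[3N,4N]$.
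\end{thm}

\begin{lem}\label{l63}
Let $M\geq1$, and let $K$ be a finite set of even positive integers. Let $\Psi(m,x)$ be a non-zero rational polynomial in $m$ and in variables $x_{k,j}$ with $k\in K$ and $0\le j\le M$. Then there are arbitrarily large primes $p$, and integers $0<m<p$, such that
\[
\Psi\big(m,\sigma_{k-1}(m+jp)\big)\not\equiv0\pmod p .
\]
\end{lem}

\begin{proof}
Let $\Psi_0(x)\neq0$ be the coefficient of the lowest power of $m$ in $\Psi$. Consider the map
\[
(t_1,\dots,t_{|K|})\mapsto\Big(\prod_i(1+t_i^{k-1})\Big)_{k\in K}.
\]
The functions $t^{k-2}/(1+t^{k-1})$ vanish to distinct orders at $t=0$, and so are linearly independent. It follows that the Jacobian of the map is not identically zero, and that its image is Zariski dense. A non-zero polynomial cannot vanish at all tuples of distinct large primes. We can therefore choose pairwise coprime integers $d_0,\dots,d_M$, each a product of $|K|$ distinct primes greater than $M+1$, such that the numbers $c_j=(j+1)d_j$ satisfy $\Psi_0(\sigma_{k-1}(c_j))\ne0$. Then
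\[
R(m)=\Psi\Big(m,\ \sigma_{k-1}(c_j)\big(1+(m/c_j)^{k-1}\big)\Big)
\]
is a non-zero element of $\QQ[m]$.

Let $W=((M+1)!\,d_0\cdots d_M)^2$. Choose $m_0$ with $m_0\equiv1$ modulo $(M+1)!^2$, and $m_0+j\equiv d_j$ modulo $d_j^2$ for each $j$. Then $(m_0+j)/c_j$ is an integer prime to $W$, while $W/c_j$ is divisible by every prime factor of $W$. For $(n_1,n_2)\in\ZZ^2$ put
\[
m=m_0+Wn_1,\qquad p=1+Wn_2,\qquad \psi_j=(m+jp)/c_j .
\]
The forms $p,\psi_0,\dots,\psi_M$ satisfy the hypotheses of Theorem \ref{gtz}. Indeed, their values are always prime to $W$. Any prime not dividing $W$ exceeds $M+1$, and modulo such a prime we may take $m\equiv p\equiv1$.

The box in Theorem \ref{gtz} allows only $N+1$ values of $p$. So for some prime $p\asymp N$, there are $\gg N/(\log N)^{M+2}$ integers $0<m<p$ for which all the $\psi_j$ are prime. For these $m$, and for large $N$,
\[
\sigma_{k-1}(m+jp)=\sigma_{k-1}(c_j)(1+\psi_j^{k-1})\equiv\sigma_{k-1}(c_j)\big(1+(m/c_j)^{k-1}\big)\pmod p .
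\]
The value of $\Psi$ is thus congruent to $R(m)$. For large $p$, the polynomial $R$ has at most $\deg R$ roots modulo $p$, and the lemma follows.
\end{proof}

\subsection{Proof of Proposition \ref{p61}}

Suppose $\Phi\neq0$. The sequences have rational values, so we may assume that $\Phi$ has integer coefficients. We use induction on the greatest length $h$ of the words $\mu$ occurring in $\Phi$.

The $f_\mu$ of length at most $h$ are linearly independent. This is trivial for $h=0$. For $h>0$ it follows from the induction hypothesis, since $f_{(k,s)\mu}(n)=n^{-s}u_{k,\mu}(n)$. Choose $M\geq1$ so large that the finitely many $f_\mu$ which concern us remain independent modulo $q^{M+1}$. Then the linear forms
\[
L_{k,\mu}(x)=\sum_{j=0}^Mf_\mu(M-j)\,x_{k,j}
\]
are linearly independent.

Let $|\mu|$ be the sum of the entries $s$ of $\mu$, and let $p>M$ be prime. We claim that for $0\le N<(M+1)p$ the number $p^{|\mu|}f_\mu(N)$ is $p$-integral, and that
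\begin{equation}\label{cong}
p^{|\mu|}f_\mu(N)\equiv f_\mu(N/p)\pmod p ,
\end{equation}
where the right side means $0$ if $p\nmid N$. This is clear for the empty word, and for $N=0$. In general we use
\[
p^{s+|\mu|}f_{(k,s)\mu}(N)=\Big(\frac pN\Big)^s\sum_{0\le N'<N}\sigma_{k-1}(N-N')\,p^{|\mu|}f_\mu(N').
\]
Assume the claim for $\mu$. If $p\nmid N$, the right side is divisible by $p$. If $N=pj$, then $j\le M<p$. The congruence $\sigma_{k-1}(pi)\equiv\sigma_{k-1}(i)$ then reduces the right side to $j^{-s}u_{k,\mu}(j)$. This proves (\ref{cong}).

For $n=Mp+m$ with $0<m<p$, it follows from (\ref{cong}) that
\[
p^{|\mu|}u_{k,\mu}(n)\equiv L_{k,\mu}(x)\pmod p,\qquad\text{where }x_{k,j}=\sigma_{k-1}(m+jp).
\]
Give $u_{k,\mu}$ the degree $|\mu|$ and $n$ the degree $0$. Let $\Phi_0$ be the part of $\Phi$ of highest degree, say $\kappa$. The polynomial $\Psi(m,x)=\Phi_0(m,L_{k,\mu}(x))$ is non-zero, since the $L_{k,\mu}$ are independent. Multiply the relation $\Phi(n,u_{k,\mu}(n))=0$ by $p^\kappa$ and reduce modulo $p$. We find $\Psi(m,\sigma_{k-1}(m+jp))\equiv0$ for all large $p$ and all $0<m<p$. This contradicts Lemma \ref{l63}, and proves the proposition.

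\section{Exponential terms and cusp forms}\label{s7}

It remains to prove Theorem \ref{t3}. Proposition \ref{p61} will show that certain sums of coefficients of $F$ vanish. We shall separate the terms of these sums by their modular weights.

\subsection{Modular transformation of leading terms}

By Proposition \ref{p61}, the series $f_\mu$ and $g_kf_\mu$ are together linearly independent over $\CC$, and hence over $\CC(\tau)$. So the sum
\begin{equation}\label{direct}
\CC(\tau)\cI+\sum_kg_k\,\CC(\tau)\cI
\end{equation}
is direct. For $i\geq0$ we may define a $\CC(\tau)$-linear operator $\lambda_{k,i}$ on $\CC(\tau)\cI$ which sends $f_{(k,i+1)\mu}$ to $f_\mu$, and all other basis elements to $0$.

Let $\cV$ be the $\CC(\tau)$-span of the functions $\tau\mapsto X(\tau,\tau')$, for all admissible $X$ and all fixed $\tau'\in\HH$. By Proposition \ref{p52}, Lemma \ref{l51} and (\ref{mod}),
\begin{equation}\label{V}
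\cV\subset\CC(\tau)\cI,\qquad D\cV\subset\cV+\sum_kg_k\cV,\qquad \cV\circ\gamma=\cV\quad\text{for }\gamma\in SL(2,\ZZ).
\end{equation}
Let $\cV_i$ be the subspace of $\cV$ on which all $\lambda_{k,j}$ with $j<i$ vanish.

\begin{lem}\label{l71}
The space $\cV_i$ is stable under $SL(2,\ZZ)$, and for $h\in\cV_i$,
\begin{equation}\label{equi}
\lambda_{k,i}(h\circ\gamma)=(c\tau+d)^{k-2i-2}\,(\lambda_{k,i}h)\circ\gamma .
\end{equation}
\end{lem}

\begin{proof}
An element $h\in\cV_i$ is a $\CC(\tau)$-combination of $1$ and of the $f_{(k,s)\mu}$ with $s>i$. Hence $h,Dh,\dots,D^ih$ lie in $\CC(\tau)\cI$, and
\begin{equation}\label{top}
D^{i+1}h=h_0+\sum_kg_k\,\lambda_{k,i}h,\qquad h_0\in\CC(\tau)\cI .
\end{equation}
By (\ref{V}) and the directness of (\ref{direct}), the functions $Dh,\dots,D^ih$, $h_0$ and $\lambda_{k,i}h$ all lie in $\cV$. For every $k$, including $k=2$, the difference $g_k\circ\gamma-(c\tau+d)^kg_k$ is a polynomial in $\tau$. The chain rule therefore gives
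\[
D^{i+1}(h\circ\gamma)\equiv\sum_kg_k\,(c\tau+d)^{k-2i-2}\,(\lambda_{k,i}h)\circ\gamma\pmod{\cV}.
\]
Suppose that $\cV_i$ is stable, as it is for $i=0$. Then (\ref{top}) applies to $h\circ\gamma$, and comparison gives (\ref{equi}). This in turn shows that $\cV_{i+1}$ is stable.
\end{proof}

\subsection{Vanishing of the mixed terms}

The even part of $F\in\cM$ lies in $\cM$ and has the same constant mode as $F$. So from now on let $F$ be even. By Proposition \ref{p52} and the symmetry in $\tau,\tau'$, it is a finite sum
\begin{equation}\label{F}
F=\sum_{|\alpha|\le J}Y^\alpha\sum_{\mu,\nu}c^\alpha_{\mu,\nu}\,f_\mu(\tau)f_\nu(\tau'),\qquad c^\alpha_{\mu,\nu}=c^\alpha_{\nu,\mu}\in\CC .
\end{equation}
Here $f_\mu(\tau)$ denotes the value of the series at $q=\ex(\tau)$. Setting $\tau'=-\bar\tau$ and integrating over $\tau_1$ proves part (a) of Theorem \ref{t3}. For $n\geq1$ we find
\begin{equation}\label{Ln}
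\cL_n=\sum_\alpha Y^\alpha\sum_{k,\mu,l,\nu}u_{k,\mu}(n)\,u_{l,\nu}(n)\sum_{m\geq0}\frac1{n^{m+2}}\sum_{i+j=m}c^\alpha_{(k,i+1)\mu,\,(l,j+1)\nu}.
\end{equation}

\begin{lem}\label{l72}
If $\cL_n=0$ for all large $n$, then $c^\alpha_{\mu,\nu}=0$ whenever both $\mu$ and $\nu$ are non-empty.
\end{lem}

\begin{proof}
The innermost sum of (\ref{Ln}) is symmetric under $(k,\mu)\leftrightarrow(l,\nu)$. By Proposition \ref{p61} it must therefore vanish. Put $\hat F=Y^JF$, a finite sum of products of a function of $\tau$ and a function of $\tau'$, and put $T^{kl}_{ij}=(\lambda_{k,i}\otimes\lambda_{l,j})\hat F$. What we have shown is that
\begin{equation}\label{sumT}
\sum_{i+j=m}T^{kl}_{ij}=0\qquad\text{for all }k,l,m.
\end{equation}
We must show that each $T^{kl}_{ij}$ vanishes.

The functions $\hat F(\cdot,\tau')$ span a finite-dimensional space $W\subset\cV$. By symmetry $\hat F\in W\otimes W$. Choose a basis of $W$ adapted to the filtration by the spaces $W\cap\cV_i$. The \emph{order} of a basis vector is the supremum of the $i$ for which it lies in $\cV_i$. Let $m$ be the least sum of the two orders, among the products of basis vectors which occur in $\hat F$. If there is no finite sum, then all $T^{kl}_{ij}$ vanish and we are done.

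Suppose that $m$ is finite, and let $i+j=m$. Only products of orders exactly $(i,j)$ contribute to $T^{kl}_{ij}$. The family $(\lambda_{k,i})_k$ is injective on $\cV_i/\cV_{i+1}$, so some $T^{kl}_{ij}$ with $i+j=m$ is non-zero. On the other hand, the invariance of $F$ gives
\[
\hat F(\gamma\tau,\gamma'\tau')=(c\tau+d)^{-J}(d-c\tau')^{-J}\hat F(\tau,\tau').
\]
Apply $\lambda_{k,i}\otimes\lambda_{l,j}$ to this equation. By Lemma \ref{l71}, composition with $\gamma$ or $\gamma'$ preserves orders, so again only the products of orders $(i,j)$ contribute. From (\ref{equi}) we obtain
\[
T^{kl}_{ij}(\gamma\tau,\gamma'\tau')=(c\tau+d)^{2i+2-k-J}(d-c\tau')^{2j+2-l-J}\,T^{kl}_{ij}(\tau,\tau').
\]
Evaluate (\ref{sumT}) at $(\gamma\tau,\gamma'\tau')$ with $c=1$. This gives
\[
\sum_{i=0}^m\Big(\frac{d+\tau}{d-\tau'}\Big)^{2i}\,T^{kl}_{i,m-i}(\tau,\tau')=0\qquad\text{for all }d\in\ZZ .
\]
Since $\tau+\tau'\ne0$, the ratio takes infinitely many values as $d$ varies. So every $T^{kl}_{i,m-i}$ vanishes, which is a contradiction.
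\end{proof}

\subsection{Proof of Theorem \ref{t3}}

Assume the hypothesis of (b). By Lemma \ref{l72},
\begin{equation}\label{split}
F=\cL(Y)+A(\tau,\tau')+A(\tau',\tau),\qquad A(\tau,\tau')=\sum_{|\alpha|\le J}Y^\alpha h_\alpha(\tau),
\end{equation}
where the $h_\alpha$ are power series in $q$ without constant term.

We first show that $h_\alpha=0$ for $\alpha>0$. Let $R=A(\tau,\tau')-A(-1/\tau,-1/\tau')$. The substitution replaces $Y$ by $-Y/(\tau\tau')$, so $(Y\tau\tau')^JR$ is a polynomial in $\tau'$ of degree at most $3J$. By (\ref{split}) and the invariance of $F$, it is also a polynomial in $\tau$ of degree at most $3J$. Hence $R$ is a rational function of $\tau$ and $\tau'$. Suppose that the largest $\alpha$ with $h_\alpha\ne0$ is positive. As $\tau'\to i\infty$, the function $A(-1/\tau,-1/\tau')$ stays bounded, so $h_\alpha=\lim Y^{-\alpha}R$ is a rational function of $\tau$. It is periodic and vanishes at $i\infty$, so it is zero. This is a contradiction.

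The Laplacian is $\Delta=(\tau+\tau')^2\p_\tau\p_{\tau'}$. For a function $h(\tau)$ we have
\[
\Delta(Y^\alpha h)=\alpha(\alpha-1)Y^\alpha h-\alpha Y^{\alpha+1}Dh .
\]
Thus $\Delta$ acts triangularly on sums $\sum_{\alpha=-J}^0Y^\alpha h_\alpha$, and the operator $\prod_{s=1}^{J+1}(\Delta-s(s-1))$ annihilates each of the three terms of (\ref{split}). The numbers $s(s-1)$ are distinct. Therefore $F=\sum_sF_s$ with $\Delta F_s=s(s-1)F_s$, where each $F_s$ is obtained from $F$ by applying a polynomial in $\Delta$.

Now set $\tau'=-\bar\tau$. Each $F_s$ is modular invariant, and equals a combination of $Y^s$ and $Y^{1-s}$ up to exponentially small terms. For $s\ge2$, subtract a multiple of $E_s$ to remove the term $Y^s$. The difference tends to zero at the cusp and has a positive eigenvalue, so it vanishes by the maximum principle. For $s=1$, the function $\p_\tau F_1$ is a holomorphic modular form of weight two, and so is zero. By symmetry $F_1$ is constant. This proves (b).

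If $F^{(0)}=0$, then by (b) the even part of $F$ is a combination of $1$ and the $E_s$ with zero Laurent polynomial. These functions have distinct leading powers of $Y$, so the even part vanishes. Conversely, an odd function has zero constant mode. This proves (c).

\end{document}
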